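\documentclass[pra,amssymb,amsfonts,twocolumn]{revtex4}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{{\rm tr}\,}
\def\half{\tfrac12}
\def\bp{{\bf p}}
\def\bx{{\bf x}}
\def\bn{{\bf n}}
\def\bfe{{\bf e}}
\def\bS{{\bf S}}
\def\bJ{{\bf J}}
\def\bP{{\bf P}}
\def\bep{\mbox{\boldmath $\epsilon$}}
\def\bsig{\mbox{\boldmath $\sigma$}}
\def\bal{\mbox{\boldmath $\alpha$}}
\def\bka{\mbox{\boldmath $\kappa$}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cR{{\cal R}}
\def\mR{{\mathbb R}}
\def\mC{{\mathbb C}}

\begin{document}

\title{Causal localization of photons and optimal uncertainty relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp uncertainty relations for photons are known for particular definitions of position. We derive them for all translation covariant position measurements whose probabilities propagate causally. Causality forbids interference between counter-propagating waves. This leads to a bound on the probability of finding a photon in a ball, which is attained for all radii at once. Among rotation covariant schemes, Terno's energy density measure is optimal, and it is the only optimal one up to a phase that depends on energy and helicity. Without rotation covariance the optimum is reached by a scheme built from the stress-energy tensor and a null vector. It lowers the three-dimensional bound from $\tfrac52\hbar$ to $(1+\sqrt5/2)\hbar$, and halves the excess of a beam's transversal uncertainty product over $\half\hbar$. No causal scheme does better.
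\end{abstract}
\maketitle

\section{Introduction}

Photons are routinely detected at definite places, yet they have no position operator with the usual properties \cite{nw}. Their position can be described by positive operator-valued measures (POVMs) \cite{kraus,holevo}. There are infinitely many such measures, and the uncertainty relations depend on the choice. This freedom has caused disagreement \cite{bb-prl,comment,terno}, and the competing descriptions are still being compared \cite{ferg,gulla}.

Terno \cite{terno} proposed two schemes based on the energy density: the POVM $\Pi_T=H^{-1/2}T_{00}H^{-1/2}$, and a distribution conditioned on detection. For a Gaussian beam of waist $w$ and mean momentum $p_0$ the POVM gives
\be
\Delta z\,\Delta p_z=\half\left(1+\frac{1}{p_0^2w^2}+\ldots\right),\label{terno}
\ee
and he asked how far this can be improved by optimizing the state. For a massive scalar particle, Moretti \cite{moretti} proved that the analogous POVM evolves causally and obeys a corrected Heisenberg inequality, and Castrigiano \cite{cas24} analyzed wider classes of causal measures.

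For photons the strongest results that we know are due to Bialynicki-Birula and Bialynicka-Birula. They found the sharp constant $4$ for the second moment of the energy density \cite{bb-prl} and $1+\sqrt5/2$ for the center of energy \cite{bb-pra}. More recently they found $5/2$ for the normalized energy density, a case of their formula $1+\sqrt{1/4+2h}$ for spinor densities of helicity $h$ \cite{bb26}. The value $5/2$ is also Hamamoto's constant for solenoidal fields \cite{hama}. Each of these results concerns one pair of moments and one definition of position.

Here we optimize over the measurement as well as the state, and bound the whole radial distribution. The main result is Eq.~\eqref{main}. It holds for every causal scheme and cannot be improved. It reduces every relation between a monotonic function of distance and a function of energy to a problem on the half-line. It also shows that $\Pi_T$ is the best causal scheme if rotation covariance is required, and identifies a better one if it is not. The exact transversal relation for both cases is Eq.~\eqref{trans}.

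Section II defines causal schemes and bounds their interference terms. Section III describes the two schemes that turn out to be optimal. The main bound is proved in Sec.~IV, the uncertainty relations follow in Sec.~V, and Sec.~VI discusses their scope. We consider one-photon states on a time slice of a fixed inertial frame, and set $\hbar=c=1$.

\section{General properties of causal localization}

\subsection{Schemes}

A one-photon state is a function $\psi(\bp)\in\mC^3$ with $\bp\cdot\psi=0$ and $\int d^3\bp\,|\psi|^2=1$. We write $\bp=k\bn$ with $|\bn|=1$, so the energy is $E=k$. The helicity projectors are
\be
Q_\pm(\bn)=\bep_\pm\bep_\pm^\dag=\half\big[(\bn\cdot\bS)^2\pm\bn\cdot\bS\big],
\ee
where $\bS$ are the spin-one matrices. Mixed states are included by letting $\psi$ take values in $\mC^3\otimes{\cal A}$, with all operators acting trivially on the ancilla ${\cal A}$.

A \emph{scheme} is a normalized POVM $\Pi$ on $\mR^3$ that is translation covariant,
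\be
\Pi(\Delta+{\bf b})=e^{-i\bP\cdot{\bf b}}\,\Pi(\Delta)\,e^{i\bP\cdot{\bf b}}.
\ee
We call it \emph{isotropic} if it is also covariant under proper rotations. We call it \emph{causal} if, for closed sets $\Delta$,
\be
\Pi(\Delta)\leq e^{iHt}\,\Pi(\Delta_{|t|})\,e^{-iHt},\label{causal}
\ee
where $\Delta_{|t|}$ consists of the points within distance $|t|$ of $\Delta$. This is Castrigiano's causal time evolution \cite{cas17,moretti}: probability does not move faster than light. We assume neither a current nor Lorentz covariance, and our bounds use Eq.~\eqref{causal} only for half-spaces.

We use the standard form of covariant measures \cite{catt}. A POVM covariant under the translation group or the Euclidean group is the compression of a covariant projection-valued measure. By Mackey's theorem the latter is multiplication by indicator functions on $L^2(\mR^3;\cK)$, for some separable Hilbert space $\cK$. The embedding commutes with translations, so it acts by multiplication in momentum space. Hence there are measurable maps $V(\bp):\mC^3\to\cK$, with $V^\dag V=1-\bn\bn^T$, such that the probability density is
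\be
\varrho(\bx)=\left\|\int\!\frac{d^3\bp}{(2\pi)^{3/2}}\,e^{i\bp\cdot\bx}f(\bp)\right\|^2,\qquad f=V\psi.\label{dens}
\ee
For an isotropic scheme $\cK$ carries a unitary representation $D$ of SO(3), with generators $\bJ$, and
\be
D(\cR)V(\bp)=V(\cR\bp)\cR.\label{rot}
\ee

The map $V$ need not be continuous. Let $\cL$ be the set of its nonzero Lebesgue points, where we take $V$ equal to its Lebesgue value. The complement of $\cL$ has measure zero. Equation \eqref{rot} initially holds almost everywhere for each $\cR$. Averaging over small balls shows that $\cL$ is rotation invariant and that Eq.~\eqref{rot} holds everywhere on it.

\subsection{Interference}

The product $V(\bp_1)^\dag V(\bp_2)$ is the visibility of the fringes formed by two plane waves. We show that \emph{in a causal scheme}
\be
\|V(\bp_1)^\dag V(\bp_2)\|\leq\cos(\theta/2)\label{vis}
\ee
\emph{for all $\bp_1,\bp_2\in\cL$, where $\theta$ is the angle between them.} The argument is one-dimensional, in the spirit of Castrigiano's analysis of massive kernels \cite{cas24}.

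For $\theta=0$ there is nothing to prove. Otherwise take the $z$ axis along $\bp_1-\bp_2$ and write $\bp=(\bka,q)$, so that $\bp_1$ and $\bp_2$ have the same $\bka$. Let $\omega=E-q$. For $t>0$, Eq.~\eqref{causal} and translation covariance give
\be
e^{i\omega t}\,\Pi(z\leq0)\,e^{-i\omega t}-\Pi(z\leq0)\geq0.
\ee
The indicator of $z\leq0$ acts on $f$ at fixed $\bka$ with the kernel $i/[2\pi(q-q'+i0)]$. The difference above therefore has the kernel
\be
\frac{i}{2\pi}\,\frac{e^{it(\omega-\omega')}-1}{q-q'},
\ee
whose modulus is at most $t/\pi$. Take $\psi$ bounded with compact support, divide by $t$, and let $t\to0$. Since $(E-E')/(q-q')=(q+q')/(E+E')$, we obtain
\be
\int d^2\bka\,dq\,dq'\,\frac{\omega+\omega'}{E+E'}\,\big\la f(\bka,q),f(\bka,q')\big\ra\geq0.\label{flux}
\ee

Now choose vectors $\xi_i\perp\bp_i$. Let $\psi=\varepsilon^{-2}(1-\bn\bn^T)\xi_i$ on the coordinate cube of side $\varepsilon$ centered at $\bp_i$, $i=1,2$, and $\psi=0$ elsewhere. The weight in Eq.~\eqref{flux} is continuous away from $\bp=0$, and the $\bp_i$ are Lebesgue points. The limit $\varepsilon\to0$ thus gives
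\be
\sum_{i,j=1}^2\frac{\omega_i+\omega_j}{E_i+E_j}\,\big\la V(\bp_i)\xi_i,V(\bp_j)\xi_j\big\ra\geq0.
\ee
As $\theta\neq0$, we have $\omega_1+\omega_2>0$. Positivity for all $\xi_i$ implies
\be
\|V(\bp_1)^\dag V(\bp_2)\|\leq\frac{E_1+E_2}{\omega_1+\omega_2}\sqrt{\frac{\omega_1\omega_2}{E_1E_2}}.
\ee
If $\bka=0$, then $\theta=\pi$ and one of the $\omega_i$ vanishes. If $\bka\neq0$, put $q_i=|\bka|\sinh\eta_i$. The square of the right-hand side becomes
\be
\frac{1+\cosh(\eta_1+\eta_2)}{2\cosh\eta_1\cosh\eta_2}=\frac{1+\cos\theta}{2}.
\ee
This proves Eq.~\eqref{vis}.

In particular, for all $k,k'>0$ with $k\bn,-k'\bn\in\cL$,
\be
\big\la f(k\bn),f(-k'\bn)\big\ra=0.\label{anti}
\ee
Counter-propagating waves produce no fringes in a causal scheme, whatever their frequencies and polarizations.

\section{Stress-energy tensor and detection probability}

\subsection{Energy density}

Terno's POVM has the form \eqref{dens} with \cite{terno}
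\be
\cK=\mC^3\oplus\mC^3,\qquad V_T(\bp)=Q_+(\bn)\oplus Q_-(\bn).
\ee
It is isotropic, and its visibility is $\cos^2(\theta/2)$.

His second scheme is the normalized energy density $\la T_{00}(\bx)\ra/\la H\ra$. This equals the density of $\Pi_T$ in the filtered state $\sqrt{E}\,\psi/\sqrt{\la H\ra}$. Every bound on $\Pi_T$ therefore applies to it, with the energy distribution reweighted by $E$.

\subsection{Contraction with a null vector}

The visibility of $\Pi_T$ is smaller than causality allows. To reach the limit, fix a unit vector $\bfe$ and define
\be
\Pi_N(\bx)=P_N^{-1/2}\big[T^{00}(\bx)+e_jT^{0j}(\bx)\big]P_N^{-1/2},\label{null}
\ee
where $P_N=H+\bfe\cdot\bP$. The bracket is the stress-energy tensor contracted with a null vector. Moretti \cite{moretti} used contractions with timelike vectors for the massive scalar field.

Let $\chi_\pm(\bn)$ be unit spinors with $\bsig\cdot\bn\,\chi_\pm=\pm\chi_\pm$. Appendix A shows that Eq.~\eqref{null} has the form \eqref{dens} with $\cK=\mC^2\oplus\mC^2$. Up to phases,
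\be
V_N\bep_+=\chi_+\oplus0,\qquad V_N\bep_-=0\oplus\chi_-.\label{vnull}
\ee
Hence $\Pi_N$ is a normalized POVM, and its visibility is exactly $\cos(\theta/2)$.

Both schemes are causal. In each case $f=f_+\oplus f_-$ satisfies $\pm\bal\cdot\bp\,f_\pm=Ef_\pm$, with $\bal=\bS$ for $\Pi_T$ and $\bal=\bsig$ for $\Pi_N$. The position amplitudes thus evolve by the symmetric hyperbolic system with Hamiltonian $\pm\bal\cdot\bp$. Its propagation speed is one, because $\|\bn\cdot\bal\|=1$. It maps functions supported in $\Delta$ to functions supported in $\Delta_{|t|}$. So the indicator functions on $L^2(\mR^3;\cK)$ obey Eq.~\eqref{causal}, and so do their compressions.

\section{Localization of photons in a ball}

Let $\cP(R)$ be the probability of finding the photon within distance $R$ of a given point. By translating the state we place that point at the origin.

\subsection{Partial waves}

Expand the $\cK$-valued amplitude in ordinary spherical harmonics,
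\be
kf(k\bn)=\sum_{l,m}g_{lm}(k)Y_{lm}(\bn).
\ee
With $g_{lm\alpha}$ the components of $g_{lm}$ in an orthonormal basis, define positive operators on $L^2(0,\infty)$ by
\be
\gamma_l=\sum_{m,\alpha}|g_{lm\alpha}\ra\la g_{lm\alpha}|,\qquad\gamma=\sum_l\gamma_l.
\ee
The operator $\gamma$ has unit trace. Its diagonal is the photon's energy distribution: $\tr\gamma\,\phi(k)=\la\phi(E)\ra$ for bounded $\phi$.

The expansion of a plane wave in spherical waves gives
\begin{align}
\cP(R)&=\sum_l\tr\gamma_lW_l,\label{pw}\\
W_l(k,k')&=\frac{2kk'}{\pi}\int_0^R\!dr\,r^2j_l(kr)j_l(k'r).
\end{align}
Partial waves of the same parity are ordered. A classical Bessel identity, derived in Appendix B, states that
\be
(W_l-W_{l+2})(k,k')=\frac{2(2l+3)R}{\pi}\,j_{l+1}(kR)j_{l+1}(k'R).\label{rank1}
\ee
This is a positive operator of rank one. Hence
\be
W_0\geq W_2\geq W_4\geq\ldots,\qquad W_1\geq W_3\geq\ldots.\label{order}
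\ee

\subsection{Constraints from causality and isotropy}

For $c\in L^2(0,\infty)$ let
\be
\Phi(\bn)=\int_0^\infty dk\,c(k)^*\,kf(k\bn).
\ee
If $\Phi_l$ is the component of degree $l$ of this function on the sphere, then $\la c|\gamma_l|c\ra=\|\Phi_l\|^2$.

By Eq.~\eqref{anti} and Fubini's theorem, $\Phi(\bn)\perp\Phi(-\bn)$ for almost every $\bn$. Therefore
\be
0=\int d\Omega\,\la\Phi(\bn),\Phi(-\bn)\ra=\sum_l(-1)^l\|\Phi_l\|^2.
\ee
Since $c$ is arbitrary, we have the operator identity
\be
\sum_{l\ {\rm even}}\gamma_l=\sum_{l\ {\rm odd}}\gamma_l=\half\gamma.\label{parity}
\ee
In particular $\gamma_0\leq\half\gamma$.

Suppose now that the scheme is also isotropic. Let $\Lambda(\bn)=\Lambda(-\bn)$ project onto the eigenvalues $\pm1$ of $\bn\cdot\bJ$. Equation \eqref{rot}, applied to rotations about $\bn$, shows that $f(k\bn)$ lies in the range of $\Lambda(\bn)$. So does the even part $\Phi_{\rm ev}(\bn)=\half[\Phi(\bn)+\Phi(-\bn)]$.

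By Schur's lemma the angular average of $\Lambda$ is $2/(2j+1)$ on the spin-$j$ subspace of $\cK$ for $j\geq1$, and zero for $j=0$. It is thus at most $2/3$. With $\zeta=\int d\Omega\,\Phi$, the Schwarz inequality and Eq.~\eqref{parity} give
\begin{align}
\|\zeta\|^4&=\left|\int d\Omega\,\la\Lambda\zeta,\Phi_{\rm ev}\ra\right|^2
\leq\|\Phi_{\rm ev}\|^2\int d\Omega\,\|\Lambda\zeta\|^2\nonumber\\
&\leq\half\|\Phi\|^2\cdot\frac{8\pi}{3}\|\zeta\|^2.\label{schwarz}
\end{align}
As $\|\Phi_0\|^2=\|\zeta\|^2/4\pi$, this says that $\gamma_0\leq\tfrac13\gamma$. No assumption about coherence between the helicities has been made.

We treat the two cases together by writing
\be
\gamma_0\leq\nu\gamma,\qquad
\nu=\begin{cases}1/2,&\text{causal},\\1/3,&\text{causal and isotropic}.\end{cases}\label{swave}
\ee

\subsection{The optimal distribution}

Equations \eqref{pw}, \eqref{order} and \eqref{parity} imply
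\be
\cP(R)\leq\half\tr\gamma(W_1+W_2)+\tr\gamma_0(W_0-W_2).
\ee
The operator $W_0-W_2$ is positive, so Eq.~\eqref{swave} allows us to replace $\gamma_0$ by $\nu\gamma$. We arrive at the main result.

\emph{For every causal scheme, every state and every center there is a density operator $\gamma$ on $L^2(0,\infty)$, whose diagonal is the energy distribution of the state, such that for all $R$}
\be
\cP(R)\leq\tr\gamma M_R,\qquad M_R=\sum_{l=0}^2\nu_lW_l,\label{main}
\ee
\emph{where $(\nu_0,\nu_1,\nu_2)=(\nu,\half,\half-\nu)$ and $\nu$ is given by Eq.~\eqref{swave}.} Explicitly (Appendix B),
\begin{align}
M_R(k,k')={}&\frac{\sin(k-k')R}{\pi(k-k')}-\frac R\pi\,j_0(kR)j_0(k'R)\nonumber\\
&-(3-6\nu)\frac R\pi\,j_1(kR)j_1(k'R).\label{kernel}
\end{align}

\emph{For every $\gamma$ there is a state for which Eq.~\eqref{main} is an equality at all $R$. The scheme is $\Pi_N$ for $\nu=1/2$, and $\Pi_T$ for $\nu=1/3$.} To see this, let $Q(\bn)=\half(1+\bsig\cdot\bn)$ in the first case and $Q=Q_+$ in the second. The angular average of $Q$ is $\nu$. For a unit function $g$ and a constant unit vector $\xi$, put
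\be
f_+(k\bn)=\frac{g(k)}{k}\,\frac{Q(\bn)\xi}{\sqrt{4\pi\nu}},\qquad f_-=0.\label{opt}
\ee
This amplitude is normalized and lies in the range of $V_N$ or $V_T$, so it defines a photon state. It has $\gamma=|g\ra\la g|$ and $\gamma_0=\nu\gamma$. Since $Q$ is at most quadratic in $\bn$, only $l\leq2$ occur, and Eq.~\eqref{parity} gives $\gamma_l=\nu_l\gamma$. Mixtures of these states produce every $\gamma$. Averaging over $\xi$ leaves $\cP(R)$ unchanged and makes $\la\bp\ra=0$.

Thus any radial distribution obtained from a causal scheme is matched or beaten by $\Pi_N$, in every ball at once, using a state with the same energy distribution. Among isotropic causal schemes the same is true of $\Pi_T$.

\section{Uncertainty relations}

\subsection{Radial relations}

The operator $W_l$ is the spectral projector of $\sqrt{B_l}$ onto $[0,R]$, where $B_l=-d^2/dk^2+l(l+1)/k^2$ has form domain $H_0^1(0,\infty)$. Equation \eqref{main} compares two cumulative distribution functions. For any nondecreasing function $u$ of constant sign it gives
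\be
\la u(r)\ra\geq\sum_l\nu_l\,\tr\gamma\,u(\sqrt{B_l}),\label{cost}
\ee
with equality for the states \eqref{opt}. Minimizing $\la u(r)\ra+\la\phi(E)\ra$ over all states and all causal schemes therefore amounts to finding the bottom of the spectrum of $\sum_l\nu_lu(\sqrt{B_l})+\phi(k)$.

For the variance we take the center at the mean position and obtain
\be
\Delta r^2\geq\tr\gamma\left(-\frac{d^2}{dk^2}+\frac{s(s-1)}{k^2}\right).\label{var}
\ee
Here $s(s-1)=4-6\nu$, so $s=(1+\sqrt5)/2$ for causal schemes and $s=2$ for isotropic ones. For $a>0$, integration by parts in
\be
\int dk\,\Big|g'-\frac skg+akg\Big|^2\geq0\label{square}
\ee
bounds the right-hand side of Eq.~\eqref{var} from below by $(2s+1)a-a^2\la E^2\ra$. With $ag$ in place of $akg$ the bound is $2as\la E^{-1}\ra-a^2$. Optimizing over $a$,
\be
\Delta r\sqrt{\la E^2\ra}\geq s+\half,\qquad\Delta r\geq s\la E^{-1}\ra.\label{heis}
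\ee
Equality holds for the states \eqref{opt} with $g\propto k^se^{-ak^2/2}$ and $g\propto k^se^{-ak}$, respectively. If $\la\bp\ra=0$, then $\sqrt{\la E^2\ra}=\Delta p$.

For $\Pi_T$ the first inequality is the bound $5/2$ of Ref.~\cite{bb26}. The second, applied to the filtered state of Sec.~III\,A, is the bound $\la H\ra\int d^3\bx\,r^2\la T_{00}\ra\geq4$ of Ref.~\cite{bb-prl}. We now see that both inequalities hold for every isotropic causal scheme.

The constant $5/2$ also characterizes Terno's POVM. \emph{An isotropic causal scheme attains it on a pure state of each helicity if and only if it equals $e^{-i\phi}\Pi_Te^{i\phi}$, with $\phi$ a real function of energy and helicity.} The proof is in Appendix C.

For $u=-r^{-\mu}$ with $0<\mu<3$, Eq.~\eqref{cost} gives the sharp inequalities (Appendix B)
\be
\la r^{-\mu}\ra\leq2^{-\mu}\sum_l\nu_l\,\frac{\Gamma\big(\frac{2l+3-\mu}4\big)^2}{\Gamma\big(\frac{2l+3+\mu}4\big)^2}\,\la E^\mu\ra.\label{herbst}
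\ee
Table \ref{tab} lists some of the constants. The value $\pi/4+1/\pi$ is the one that Evans, Perry and Siedentop found for positive energy Dirac spinors, also by comparing partial waves \cite{eps}. It turns out to follow from causality alone.

\begin{table}
\caption{Optimal constants. The scalar column gives the familiar values for a scalar wave function, with no causality requirement.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & scalar & causal & causal, isotropic\\ \hline
$\inf\Delta r\sqrt{\la E^2\ra}$ & $3/2$ & $1+\sqrt5/2$ & $5/2$\\
$\inf\Delta r/\la E^{-1}\ra$ & $1$ & $(1+\sqrt5)/2$ & $2$\\
$\sup\la r^{-1}\ra/\la E\ra$ & $\pi/2$ & $\pi/4+1/\pi$ & $3\pi/16+1/\pi$\\
$\sup\la r^{-2}\ra/\la E^2\ra$ & $4$ & $20/9$ & $356/225$
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, let the photon's energy be at most $E_0$. The largest possible $\cP(R)$ is then exactly the top eigenvalue of the kernel \eqref{kernel} on $(0,E_0)$. It cannot exceed the top eigenvalue $\lambda_0$ of the sine kernel on this interval, whose asymptotics are known \cite{fuchs}. Hence every causal scheme has
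\be
1-\cP(R)\geq1-\lambda_0\sim\sqrt{8\pi E_0R}\;e^{-E_0R}
\ee
for large $E_0R$. For a scalar wave function the best decay exponent is $2E_0R$.

\subsection{Transversal relations}

Suppose that the visibility is at most $\cos^b(\theta/2)$. We may take $b=1$ for every causal scheme, and $b=2$ for $\Pi_T$. Let $\Delta z$ and $\Delta p_z$ be finite, and translate the state so that $\la z\ra=0$. Put $A=\|f\|=|\psi|$, and let a prime denote evaluation at $\bp+\delta\hat{\bf z}$. Then
\be
\|f'-f\|^2\geq(A'-A)^2+2AA'\big[1-\cos^b(\theta/2)\big].
\ee
Divide by $\delta^2$ and integrate over $\bp$. By Plancherel's theorem the left-hand side is at most $\Delta z^2$.

As $\delta\to0$, the first term on the right tends to $\int(\partial A/\partial p_z)^2$, which is at least $1/(4\Delta p_z^2)$ by the ordinary Heisenberg inequality. In the second term $\theta/\delta\to(p_x^2+p_y^2)^{1/2}/E^2$. We apply Fatou's lemma along a sequence for which $A'\to A$ almost everywhere. The result is
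\be
\Delta z\,\Delta p_z\geq\frac12\sqrt{1+b\,\Delta p_z^2\left\la\frac{p_x^2+p_y^2}{E^4}\right\ra}.\label{trans}
\ee
For $b=2$ this has the same form as Moretti's massive inequality \cite{moretti}. For $b=1$ it shows that no causal scheme attains the Heisenberg value.

Equation \eqref{trans} is attained at any aperture. Let $A$ be a Gaussian in $p_z$ times a bounded function of $p_x$ and $p_y$. With polar angles $\vartheta,\varphi$ about the $z$ axis, let $\chi=(\cos\frac\vartheta2,e^{i\varphi}\sin\frac\vartheta2)$. Take $f_+=A\chi$ for $\Pi_N$ and $f_+=A\,\chi\otimes\chi$ for $\Pi_T$, with $f_-=0$. The derivative $\partial\chi/\partial p_z$ is orthogonal to $\chi$, and its squared norm is $(p_x^2+p_y^2)/4E^4$. Evaluating $\la z^2\ra=\int\|\partial f/\partial p_z\|^2$ then gives equality, with $b=1$ and $b=2$ respectively.

For a narrow beam along $x$ with $\Delta p_z=1/w$, the optimum is
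\be
\Delta z\,\Delta p_z=\half\left(1+\frac{b}{2p_0^2w^2}+\ldots\right).
\ee
This answers the question of Ref.~\cite{terno}. At a given momentum distribution, no choice of state improves Eq.~\eqref{terno} for $\Pi_T$. Changing the scheme to $\Pi_N$ halves the excess, and no causal scheme reduces it further.

\section{Discussion}

The constants in the photon uncertainty relations depend on the definition of position, but causality limits how small they can be. It requires half of the radial density operator to lie in odd partial waves, which raises $3/2$ to $1+\sqrt5/2$. Isotropy limits the $s$ wave to one third, which raises the constant to $5/2$. These two requirements, together with attainment of the bound, select the energy density without reference to a model of photodetection.

The bounds with $\nu=1/2$ and $b=1$ did not use the value of the helicity, so they hold for every massless particle of finite helicity. This explains why the causal constant agrees with the helicity-$\half$ value in Ref.~\cite{bb26}. The photon reaches it through $\Pi_N$, at the price of a preferred direction.

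Our results have limits. The radial relations involve the energy distribution, and become relations for $\Delta p$ only when the mean momentum vanishes. Beams are covered by Eq.~\eqref{trans} instead. The orthogonality \eqref{anti} is special to zero mass, so the radial argument does not extend to massive particles. We treat measurement statistics in the one-photon sector, and do not address their realization by local field operators \cite{moretti26}. The best concentration in regions other than balls remains to be found.

\appendix

\section{The null scheme}

Let $F_\pm(\bx)$ be the Fourier transforms of $\sqrt E\,Q_\pm\psi$. The one-photon expectations of the normal-ordered energy and momentum densities are
\be
\la T^{00}\ra=\sum_\pm F_\pm^\dag F_\pm,\qquad\la T^{0j}\ra=\sum_\pm\pm F_\pm^\dag S_jF_\pm.
\ee
Identify $\mC^3$ with the symmetric two-spinors, so that $\bep_\pm=\chi_\pm\otimes\chi_\pm$ and $\bS=\half(\bsig\otimes1+1\otimes\bsig)$. For a symmetric $F$,
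\be
F^\dag(1\pm\bfe\cdot\bS)F=2\big\|\big(\chi_\pm(\bfe)^\dag\otimes1\big)F\big\|^2.
\ee
Replacing $\psi$ by $P_N^{-1/2}\psi$, with $P_N=E(1+\bfe\cdot\bn)$, gives Eq.~\eqref{dens} with
\be
V_N\bep_\pm=\sqrt{\frac2{1+\bfe\cdot\bn}}\;\big\la\chi_\pm(\bfe),\chi_\pm(\bn)\big\ra\,\chi_\pm(\bn).
\ee
The squared modulus of the overlap is $\half(1+\bfe\cdot\bn)$. The coefficient is therefore a phase for $\bn\neq-\bfe$, which is Eq.~\eqref{vnull}.

\section{Radial operators}

Let $X=j_n(kr)$ and $Y=j_n(k'r)$, and let a dot denote $r\partial_r$. The Bessel recurrences read
\be
kr\,j_{n-1}(kr)=\dot X+(n+1)X,\quad kr\,j_{n+1}(kr)=nX-\dot X.
\ee
The integrand of $\frac\pi2(W_{n-1}-W_{n+1})$ is therefore
\be
(2n+1)(\dot XY+X\dot Y+XY)=(2n+1)\,\partial_r(rXY).
\ee
Integration gives Eq.~\eqref{rank1} with $n=l+1$. The explicit forms of $j_0$ and $j_1$ show that the integrand of $\frac\pi2(W_0+W_1)$ is
\be
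\cos(k-k')r-\partial_r\big[r\,j_0(kr)j_0(k'r)\big].
\ee
Equation \eqref{kernel} follows from $M_R=\half(W_0+W_1)-(\half-\nu)(W_0-W_2)$.

The operators $k^{-\mu/2}B_l^{-\mu/2}k^{-\mu/2}$ commute with dilations. The Mellin transform turns them into multiplication by \cite{herbst}
\be
2^{-\mu}\left|\frac{\Gamma\big(\frac{2l+3-\mu}4+\frac{i\tau}2\big)}{\Gamma\big(\frac{2l+3+\mu}4+\frac{i\tau}2\big)}\right|^2,\qquad\tau\in\mR.
\ee
The product formula for the gamma function shows that each of these functions is largest at $\tau=0$. The norm of their weighted sum is thus the weighted sum of their values at $\tau=0$. Together with Eq.~\eqref{cost} and its equality case, this proves Eq.~\eqref{herbst} and its sharpness.

\section{Uniqueness of the optimal isotropic scheme}

A phase $e^{i\phi}$ that depends only on energy and helicity commutes with the Hamiltonian and the Euclidean group. Hence $e^{-i\phi}\Pi_Te^{i\phi}$ is isotropic and causal, and it attains $5/2$.

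Conversely, let a pure state of positive helicity attain $5/2$ in an isotropic causal scheme, with the mean position at the origin. Equality in Eq.~\eqref{square} forces $\gamma=|g\ra\la g|$ with $g\propto k^2e^{-ak^2/2}$. Then $kf(k\bn)=g(k)\Phi(\bn)$ with $\|\Phi\|=1$, and equality in Eq.~\eqref{var} requires
\be
2=\sum_ll(l+1)\|\Phi_l\|^2\geq1+6\big(\half-\|\Phi_0\|^2\big),
\ee
where we used Eq.~\eqref{parity}. With Eq.~\eqref{swave} this gives $\|\Phi_0\|^2=1/3$, so both inequalities in Eq.~\eqref{schwarz} are equalities. Hence $\zeta\neq0$ lies in the spin-one subspace $\mC^3\otimes{\cal M}$ of $\cK$, and $\Phi_{\rm ev}$ is a constant multiple of $\Lambda\zeta$.

The vectors $\Phi(\bn)$ and $\Phi(-\bn)$ have $\bn\cdot\bJ=+1$ and $-1$, respectively. It follows that $\Phi(\bn)$ is a constant multiple of
\be
\big(Q_+(\bn)\otimes1\big)\zeta=\bep_+(\bn)\otimes v(\bn).
\ee
This expression is a nonzero polynomial in $\bn$, so $v(\bn)\neq0$ almost everywhere.

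Since $f(k\bn)$ is a multiple of $V(k\bn)\bep_+$, we have $V(k\bn)\bep_+=\bep_+\otimes v_+(k,\bn)$ almost everywhere, with a unit vector $v_+(k,\bn)$ parallel to $v(\bn)$. By Eq.~\eqref{rot} this vector does not depend on $\bn$. Fixing one admissible $\bn$ shows that its direction does not depend on $k$. Thus
\be
V(k\bn)\bep_\pm=e^{i\phi_\pm(k)}\,\bep_\pm\otimes v_\pm
\ee
with constant unit vectors $v_\pm$, where the lower sign follows in the same way from the state of negative helicity.

Finally, $\bep_-(-\bn)$ is proportional to $\bep_+(\bn)$, so Eq.~\eqref{vis} at $\theta=\pi$ gives $v_+\perp v_-$. Up to an isometric embedding in $\cK$, which does not affect Eq.~\eqref{dens}, we have $V=V_Te^{i\phi}$.

\end{document}
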